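\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\Is}{\mathrm{Is}}
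\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\Isoc}{\mathrm{Isoc}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\hdag}{{}^{\dagger}}
\newcommand{\LDb}[1]{\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{#1}}}
\newcommand{\Dbul}{\widehat{\D}^{(\bullet)}}

\begin{document}
\title{Stability of overholonomicity under tensor products\\ by Noether normalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\PP$ be a smooth separated formal scheme over a complete discrete valuation ring of mixed
characteristic with perfect residue field. Caro proved that complexes of arithmetic $\D$-modules
on $\PP$ which are devissable in overconvergent isocrystals are stable under tensor products,
and deduced the same for overholonomic $F$-complexes. We give a shorter proof, in the same
generality. By Noether normalisation, an isocrystal on a subvariety is, locally and generically,
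a direct summand of the inverse image of an isocrystal on an open subset of affine space, where
tensor products can be computed directly. As a complement, we recover the commutation of
$\spe_+$ with tensor products.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\V$ be a complete discrete valuation ring whose fraction field $K$ has characteristic $0$ and
whose residue field $k$ is perfect of characteristic $p$. Berthelot's arithmetic $\D$-modules
\cite{Ber02} are meant to provide $p$-adic coefficients on $k$-varieties with six operations.
Caro introduced the overholonomic complexes and proved that five of these operations preserve
them \cite{Car09b}. The tensor product is the subject of \cite{Car}. The main theorem there,
\cite[4.2.2]{Car}, says that internal and external tensor products preserve the inductive systems
which are devissable in overconvergent isocrystals. By the theorem of Caro and Tsuzuki on
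$F$-isocrystals \cite{CT12}, they then preserve overcoherent and overholonomic $F$-complexes.
Our aim is to give a simpler proof of these statements.

The difficulty is that an isocrystal $\E$ lives on a smooth subvariety $W$ whose closure $Z$ may be
singular, and that the coherence of a tensor product has to be proved along $Z\setminus W$.
In \cite{Car}, the case of a smooth $Z$ is treated first, by gluing local liftings. For general $Z$,
one writes $\E$ as a direct summand of a direct image from one of de Jong's alterations. A
K\"unneth formula then gives the external product, and restriction to the diagonal gives the
internal one.

We map $Z$ to a smooth variety instead of covering it by one. Locally, a Noether normalisation of
$Z$ extends to a morphism $g$ from the ambient formal scheme to affine space, and we may shrink
$W$ until it is finite \'etale over its image. Write $\Gamma_W$ for local cohomology. Then $\E$ is a
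direct summand of $\Gamma_W g^!g_+\E$. As $\Gamma_Wg^!$ commutes with tensor products up to a shift,
\[
\E\otimes\FF\quad\text{is a direct summand of a shift of}\quad \Gamma_W\, g^!(g_+\E\otimes g_+\FF).
\]
On the right, the tensor product is one of isocrystals on the complement of a divisor in affine
space, that is, of locally projective modules with connection. This replaces the gluing
construction, the alteration, the descent theorem \cite[5.3.1]{Car11a} and the K\"unneth formula.
Shrinking $W$ costs nothing, since devissability is a generic condition.

For the stability of devissability we need no theorem about isocrystals on singular
compactifications. We use the general formalism of overcoherent complexes and the description of
isocrystals on the complement of a divisor, both of which are also used in \cite{Car}.
(De Jong's theorem does enter these foundations, through Berthelot's theorem that
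$\OO_\PP(\hdag T)_\Q$ is $\D^\dagger_{\PP,\Q}$-coherent.)

The tools have a history. Splitting off an isocrystal by means of a finite \'etale direct image is
standard, see \cite[5.1]{Tsu02}. Kedlaya uses finite \'etale maps to reduce questions on isocrystals to
affine space \cite{Ked04,Ked05}. The closest earlier work known to us is \cite{Car11b}, where Caro
uses Kedlaya's maps to get round singular supports in the comparison of holonomicity and
overholonomicity. We have not seen this reduction applied to the present theorem. The strategy of
passing through devissability is Caro's, and is followed again by Liu over Laurent series fields
\cite{Liu26}. Our Lemmas \ref{liftable} and \ref{frob} also appear in \cite[2.2.4, 4.1.16]{Car};
we include their proofs and claim no novelty for them.

\bigskip
The paper is arranged as follows. The first section fixes the definitions and states the results
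that we quote. The second treats tensor products of isocrystals, first on the complement of a
divisor and then in the presence of a Noether normalisation; the key step is
Proposition \ref{key}. The third proves the main results, Theorems \ref{main} and \ref{mainF}.
The fourth is a complement on which nothing else depends. It deduces from the same proposition
that $\spe_+$ commutes with tensor products.

\bigskip
\noindent\textbf{Notation and conventions.}
Formal schemes are smooth, separated and quasi-compact over $\V$. They are denoted by calligraphic
letters, and their special fibres by the corresponding roman letters. Subvarieties are reduced and
locally closed. Divisors are identified with their supports and may be empty. We write $d_Y$ for the
dimension of a smooth variety $Y$, and $d_{Y/P}=d_Y-d_P$. For statements involving Frobenius, we fix a
lifting to $\V$ of a power $F$ of the Frobenius of $k$. A strictly full subcategory of a triangulated
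category is \emph{thick} if it is stable under shifts, cones and direct summands.

\section{Notation, definitions and recollections}

\subsection{Inductive systems and cohomological operations}

\begin{vide}\label{coh}
We write $\LD(\PP)$ for Berthelot's category $\LDb{qc}(\Dbul_\PP)$ of quasi-coherent inductive
systems \cite[4.2]{Ber02}. We call its objects complexes and omit the superscripts $(\bullet)$.
For a divisor $T$ of $P$, the forgetful functor identifies $\LDb{qc}(\Dbul_\PP(T))$ with the full
subcategory of those $\E$ for which $\E\to(\hdag T)\E$ is an isomorphism. Such a complex is
\emph{$T$-coherent} if it lies in $\LDb{coh}(\Dbul_\PP(T))$. This property is local on $\PP$, and
$\varinjlim$ is an equivalence from the $T$-coherent complexes onto
$D^{\mathrm b}_{\mathrm{coh}}(\D^\dagger_\PP(\hdag T)_\Q)$; see \cite[\S\S2--3]{Car16}.

Through this equivalence we regard coherent modules as complexes, and speak of the cohomology
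sheaves of a $T$-coherent complex. Since idempotents split in $D^{\mathrm b}_{\mathrm{coh}}$, the
$T$-coherent complexes form a thick subcategory of $\LD(\PP)$. A coherent
$\D^\dagger_\PP(\hdag T)_\Q$-module which vanishes outside $T$ is zero \cite[4.3.12]{Ber96}.
\end{vide}

\begin{vide}\label{rules}
We write $\otimes$ for the completed derived tensor product over $\OO_\PP$. A morphism
$f\colon\PP'\to\PP$ gives functors $f_+$ and $f^!$, compatible with composition, and we put
$f^*=f^![-d_{P'/P}]$. For a subvariety $Y=X\setminus X'$, with $X,X'$ closed, the functor
$\Gamma_Y:=\mathbb R\underline\Gamma^\dagger_X\circ(\hdag X')$ depends only on $Y$
\cite[3.2.1]{Car07}. All these functors are defined on the categories $\LD$, with no coherence
assumption, and obey the following rules.
\begin{enumerate}
\item[(a)] $\Gamma_Y\Gamma_{Y'}\cong\Gamma_{Y\cap Y'}$. For $Y'$ closed in $Y$ there is a distinguished
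triangle $\Gamma_{Y'}\E\to\Gamma_Y\E\to\Gamma_{Y\setminus Y'}\E\to$, which splits if $Y'$ is also open in $Y$.
\item[(b)] $f^!\Gamma_Y\cong\Gamma_{f^{-1}Y}f^!$ and $\Gamma_Yf_+\cong f_+\Gamma_{f^{-1}Y}$.
\item[(c)] $\Gamma_Y\E\otimes\Gamma_{Y'}\FF\cong\Gamma_{Y\cap Y'}(\E\otimes\FF)$ and
$f^*\E\otimes f^*\FF\cong f^*(\E\otimes\FF)$.
\item[(d)] If $q\colon\QQ\times\PP\to\PP$ and $q'\colon\QQ\times\PP'\to\PP'$ are the projections, then
$q^!f_+\cong(\mathrm{id}\times f)_+\,q'^!$.
\end{enumerate}
For (a) and (b) see \cite[2.2]{Car04} and \cite[\S4]{Car16}; the splitting comes from the Mayer--Vietoris
triangle. The first formula of (c) holds because $\Gamma_Y$ is the tensor product with
$\Gamma_Y\OO_\PP$, and the second is the usual formula for $\OO$-modules, applied modulo each power
of $p$. Rule (d) is a case of the base change theorem \cite[5.7]{Abe14}.

If $\E,\FF$ come from $\LDb{qc}(\Dbul_\PP(T))$, their tensor product over
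$\widehat\B^{(\bullet)}_\PP(T)$ is again $\E\otimes\FF$. This follows from associativity, since
$\FF\cong(\hdag T)\FF=\widehat\B^{(\bullet)}_\PP(T)\otimes\FF$. So one symbol suffices.
The external product is $\E\boxtimes\E'=p_1^*\E\otimes p_2^*\E'$, where $p_1,p_2$ are the projections of
$\PP\times\PP'$.
\end{vide}

\subsection{Overcoherence}

\begin{vide}\label{overcoh}
A $T$-coherent complex $\E$ is \emph{$T$-overcoherent} if $(\hdag T')f^*\E$ is $f^{-1}T$-coherent for
every smooth $f\colon\PP'\to\PP$ and every divisor $T'$ of $P'$. This condition is local on $\PP$,
defines a thick subcategory, and can be tested on the cohomology sheaves. We use the following
stability properties (\cite[3.1]{Car04}, and \cite[\S5]{Car16} for inductive systems).
\begin{enumerate}
\item[(a)] If $\E$ is $T$-overcoherent, so is every $\Gamma_Y\E$, and $(\hdag T')\E$ is $T'$-overcoherent for
every divisor $T'\supset T$.
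\item[(b)] Let $f\colon\PP'\to\PP$ be such that $f^{-1}T$ is a divisor. Then $f^!$ sends $T$-overcoherent
complexes to $f^{-1}T$-overcoherent ones. If $f$ is proper, $f_+$ sends $f^{-1}T$-overcoherent complexes
to $T$-overcoherent ones.
\end{enumerate}
\end{vide}

\begin{vide}[Berthelot--Kashiwara theorem]\label{BK}
Let $u\colon\QQ\to\PP$ be a closed immersion such that $u^{-1}T$ is a divisor. Then $u_+$ and $u^!$ are
quasi-inverse equivalences between $u^{-1}T$-coherent complexes and $T$-coherent complexes supported
in $Q$, and they commute with taking cohomology sheaves \cite[5.3]{Car16}.
\end{vide}

\subsection{Isocrystals and devissability}

\begin{defi}\label{defIs}
A \emph{frame} $(\PP,T,X,Y)$ consists of a formal scheme $\PP$, a divisor $T$ and a closed
subvariety $X$ of $P$, and $Y=X\setminus T$. Suppose that $Y$ is smooth. A \emph{chart} is a morphism
$u\colon\Y\to\PP$ which is a closed immersion into an affine open $\U\subset\PP\setminus T$ and
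lifts $Y\cap U\subset U$. Every such $\U$ carries a chart.

We denote by $\Is(Y,T)$ the category of $T$-overcoherent complexes $\E$ supported in $X$ (that is,
$\Gamma_Y\E\cong\E$) such that, for every chart $u$, the cohomology sheaves of $u^!\E$ are
$\OO_{\Y,\Q}$-coherent. It is a thick subcategory of $\LD(\PP)$, and membership is local on $\PP$.

Its objects concentrated in degree $0$ form Caro's category $\Isoc^{\dagger\dagger}(\PP,T,X/K)$
(see \cite[2.5.10]{Car09a} for the description by charts). By \ref{overcoh} and \ref{BK}, a $T$-coherent
complex lies in $\Is(Y,T)$ if and only if its cohomology sheaves do. So $\Is(Y,T)$ is the category
written $\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{isoc},X}(\Dbul_\PP(T))$ in \cite{Car}.
\end{defi}

\begin{vide}\label{pull}
Let $(\PP',T',X',Y')$ be a second frame with $Y'$ smooth, and let $f\colon\PP'\to\PP$ satisfy
$f(Y')\subset Y$ and $f^{-1}T\subset T'$. Then, as in \cite[3.1.7]{Car11a},
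\begin{equation}\label{pulleq}
\Gamma_{Y'}f^!\bigl(\Is(Y,T)\bigr)\subset\Is(Y',T').
\end{equation}
Indeed, overcoherence follows from \ref{overcoh}. If $u'$ is a chart of $Y'$, then locally $fu'$ has
the same special fibre as $ub$, for a chart $u$ of $Y$ and a morphism $b\colon\Y'\to\Y$. Hence
$u'^!\Gamma_{Y'}f^!\cong b^!u^!$ \cite[2.1.10]{Car09a}, and $b^!$ preserves $\OO$-coherence.
\end{vide}

\begin{vide}\label{spstar}
When $X=P$, the specialisation functor $\spe_*$ is an equivalence from the category
$\Isoc^\dagger(P\setminus T,P/K)$ of isocrystals overconvergent along $T$ onto
$\Isoc^{\dagger\dagger}(\PP,T,P/K)$. See \cite[4.4.5, 4.4.12]{Ber96} for the functor,
\cite[2.2.12]{Car06b} for Berthelot's description of its image, and \cite[6.1.4]{Car06a} for overcoherence.
\end{vide}

\begin{defi}
A \emph{stratification} of $P$ is a partition into subvarieties $Y_1,\dots,Y_r$ such that each $Y_i$ is open
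in $Y_i\cup\dots\cup Y_r$. A complex $\E\in\LD(\PP)$ is \emph{devissable} (in overconvergent isocrystals) if
there are a stratification with smooth strata and frames $(\PP,T_i,X_i,Y_i)$ such that
$\Gamma_{Y_i}\E\in\Is(Y_i,T_i)$ for all $i$. For an arbitrary frame $(\PP,D,X,Y)$, we denote by
$\Dev(\PP,D,X)$ the category of devissable complexes with $\Gamma_Y\E\cong\E$.
These are the definitions of \cite[4.1.6, 4.1.16]{Car}.
\end{defi}

\begin{vide}\label{quoted}
The following results serve only to pass from devissability to overholonomicity. Recall that
overholonomic complexes of $\D^\dagger_{\PP,\Q}$-modules form a triangulated category and are
overcoherent \cite{Car09b}.
\begin{enumerate}
\item[(a)] A $T$-overcoherent complex is devissable \cite[6.2.3]{Car11a}.
\item[(b)] If $\E$ is a $T$-overcoherent $F$-complex, then $\varinjlim\E$ is overholonomic over
$\D^\dagger_{\PP,\Q}$. This is the theorem of Caro and Tsuzuki \cite{CT12}, in the form
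\cite[6.2.4]{Car11a}. We do not use their corollary on tensor products, which rests on \cite{Car}.
\item[(c)] If $\E$ is $T$-coherent and $\varinjlim\E$ is $\D^\dagger_{\PP,\Q}$-coherent, then $\E$ is
$\emptyset$-coherent \cite[3.5.2]{Car16}.
\end{enumerate}
\end{vide}

\section{Tensor products of isocrystals}

\subsection{Case of the complement of a divisor}

\begin{lemm}\label{liftable}
For $G,G'\in\Isoc^\dagger(P\setminus T,P/K)$, there is an isomorphism
$\spe_*G\otimes\spe_*G'\cong\spe_*(G\otimes G')$ in $\LD(\PP)$, whose limit is the usual isomorphism of
$\OO_\PP(\hdag T)_\Q$-modules. In particular $\Is(P\setminus T,T)$ is stable under $\otimes$.
\end{lemm}

\begin{proof}
For an increasing map $\lambda\colon\mathbb N\to\mathbb N$ with $\lambda\ge\mathrm{id}$, put
$\B_m=\widehat\B^{(\lambda(m))}_\PP(T)$ and $\D_m=\B_m\widehat\otimes\widehat\D^{(m)}_\PP$.
The localised categories do not depend on $\lambda$. Call \emph{model} of $G$ an inductive system of
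$\D_m$-modules $\G_m$, coherent over $\B_m$, such that $\G_{0,\Q}$ is locally projective over $\B_{0,\Q}$ and
\[
\B_{m,\Q}\otimes_{\B_{0,\Q}}\G_{0,\Q}\xrightarrow{\ \sim\ }\G_{m,\Q},\qquad
\varinjlim\G_{m,\Q}=\spe_*G\ \text{ as modules with connection.}
\]
Berthelot's construction of the $\D^\dagger_\PP(\hdag T)_\Q$-module $\spe_*G$ \cite[4.4.5--4.4.12]{Ber96}
provides a model for every large enough $\lambda$. It also shows that, for any model, $\G_m$ is
$\D_m$-coherent and $\D_m\otimes_{\D_0}\G_0\to\G_m$ is an isogeny. (The reason is that $\G_m$ is complete
and finitely presented over $\B_m\otimes\D^{(m)}_\PP$, hence equal to its own extension to $\D_m$, and that
$\D^{(m)}_{\PP,\Q}$ does not depend on $m$.) So every model is $T$-coherent and represents $\spe_*G$.

Take models of $G$ and $G'$ with the same $\lambda$. Then $\spe_*G\otimes\spe_*G'$ is represented by
$(\G_m\otimes^{\mathbb L}_{\B_m}\G'_m)_m$; no completion is needed, as the factors are $\B_m$-coherent.
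For $j>0$, the sheaf $\mathcal Tor_j^{\B_m}(\G_m,\G'_m)$ is coherent and vanishes after tensoring with $\Q$,
so it is killed by a power of $p$. These sheaves therefore form systems which are ind-isogenous to
zero. What remains is $(\G_m\otimes_{\B_m}\G'_m)_m$, which is a model of $G\otimes G'$.
The last assertion follows by truncation and \ref{spstar}.
\end{proof}

\subsection{Case of a Noether frame}

\begin{defi}\label{defN}
A frame $(\PP,T,Z,W)$ is a \emph{Noether frame} if $\PP$ is affine and connected, and there are a morphism
$g\colon\PP\to\A:=\widehat{\mathbb A}^d_\V$ and a divisor $\Delta$ of $A$ such that $T=g^{-1}\Delta$, the map
$Z\to A$ is finite, and $W\to A\setminus\Delta$ is \'etale. In particular $W$ is smooth.
\end{defi}

\begin{lemm}\label{noether}
Let $Z\subset P$ be irreducible and closed, and let $T_0$ be a divisor not containing $Z$. Then $Z$ is
covered by finitely many opens $\PP_\alpha$ of $\PP$ carrying Noether frames
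$(\PP_\alpha,T_\alpha,Z\cap P_\alpha,W_\alpha)$ with $T_\alpha\supset T_0\cap P_\alpha$ and $W_\alpha\neq\emptyset$.
\end{lemm}

\begin{proof}
We work near a point of $Z$, so we may assume that $\PP$ is affine and connected and that
$T_0=\{\varphi=0\}$. Let $d=\dim Z$. If $d=0$, shrink $\PP$ until $T_0$ is empty and take $\Delta=\emptyset$.

Let $d\ge1$ and $R=\OO(Z)$. As $k$ is perfect, $R$ is finite and generically separable over a polynomial
subring $k[s_1,\dots,s_d]$ \cite[4.2.2]{HS06}. The nonzero ideal $\varphi R$ contains some nonzero
$a\in k[s_1,\dots,s_d]$. Following Nagata, choose $N>\deg(a^ps_1)$ and put
\[
t_1=a^ps_1,\qquad t_i=s_i-s_1^{N^{i-1}}\quad(2\le i\le d).
\]
As a polynomial in $s_1$ over $k[t_2,\dots,t_d]$, the element $t_1$ has positive degree and leading
coefficient in $k^\times$. So $t=(t_1,\dots,t_d)\colon Z\to\mathbb A^d_k$ is finite. It is generically \'etale, since
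$dt_1\wedge\dots\wedge dt_d=a^p\,ds_1\wedge\dots\wedge ds_d$.

Extend the $t_i$ to functions on $P$, choosing a multiple of $\varphi$ for $t_1$, and lift them to $\PP$. This
defines $g$. Take for $\Delta$ a divisor containing $\{t_1=0\}$ and the image of the locus where $t$ is not
\'etale. Then $g^{-1}\Delta$ contains $T_0$ but not $Z$, and is the required divisor.
\end{proof}

\begin{prop}\label{key}
With the notation of \ref{defN}, let $\E\in\Is(W,T)$.
\begin{enumerate}
\item The complex $g_+\E$ belongs to $\Is(A\setminus\Delta,\Delta)$. It is concentrated in degree $0$ if $\E$ is.
\item The complex $\E$ is a direct summand of $\Gamma_Wg^!g_+\E$.
\end{enumerate}
\end{prop}

\begin{proof}
1) A closed immersion $\PP\hookrightarrow\widehat{\mathbb A}^n_\V$ gives a factorisation
$\PP\xrightarrow{\iota}\widehat{\mathbb P}^n_\V\times\A\xrightarrow{r}\A$ of $g$. The set $\iota(Z)$ is closed,
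because $Z$ is finite over $A$. Outside $\iota(Z)$ the complex $\iota_+\E$ vanishes, and over the open
$\widehat{\mathbb A}^n_\V\times\A\supset\iota(Z)$ the morphism $\iota$ is a closed immersion. By \ref{overcoh},
$\iota_+\E$ is therefore $r^{-1}\Delta$-overcoherent. As $r$ is proper, $g_+\E$ is $\Delta$-overcoherent.

The open $\PP\setminus T$ is affine, so there is a chart $u\colon\mathcal W\to\PP\setminus T$ lifting all of
$W$. The morphism $gu\colon\mathcal W\to\A\setminus\Delta$ is finite \'etale, since its special fibre is.
By \ref{BK}, the restriction of $g_+\E$ to $\A\setminus\Delta$ is $(gu)_+u^!\E$. Its cohomology sheaves are the
$(gu)_*\mathcal H^j(u^!\E)$, which are $\OO$-coherent. If $\E$ is concentrated in degree $0$, then so is $g_+\E$
outside $\Delta$, hence everywhere by \ref{coh}.

2) We first express inverse images through graphs. Let $f\colon\PP\to\QQ$ have graph
$\gamma\colon\PP\to\PP\times\QQ$, and let $q_1,q_2$ be the projections. Let $\M$ be a $D$-overcoherent complex
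on $\QQ$, where $f^{-1}D$ is a divisor. By \ref{overcoh} and \ref{BK}, we have
$\Gamma_{\gamma(P)}q_2^!\M\cong\gamma_+\gamma^!q_2^!\M\cong\gamma_+f^!\M$. Hence
\begin{equation}\label{graph}
f^!\M\cong q_{1+}\Gamma_{\gamma(P)}q_2^!\M.
\end{equation}
Take $f=g$ and $\M=g_+\E$, and let $p_1,p_2$ be the projections of $\PP\times\PP$. Rules (d) and (b) of
\ref{rules} give
\[
g^!g_+\E\cong q_{1+}\Gamma_{\gamma(P)}(\mathrm{id}\times g)_+p_2^!\E\cong p_{1+}\Gamma_{P\times_AP}\,p_2^!\E .
\]
Applying $\Gamma_W$ and using $\E\cong\Gamma_W\E$, we get
\[
\Gamma_Wg^!g_+\E\cong p_{1+}\Gamma_{W\times_AW}\,p_2^!\E .
\]
Since $W\to A$ is \'etale and separated, the diagonal $\delta(W)$ is open and closed in $W\times_AW$. So the
right-hand side has $p_{1+}\Gamma_{\delta(W)}p_2^!\E\cong p_{1+}\Gamma_{\delta(P)}p_2^!\E$ as a direct summand. By
\eqref{graph} for $f=\mathrm{id}$, this summand is $\E$.
\end{proof}

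\begin{coro}\label{tensN}
If $(\PP,T,Z,W)$ is a Noether frame, then $\Is(W,T)$ is stable under $\otimes$.
\end{coro}

\begin{proof}
Let $\E,\FF\in\Is(W,T)$. By \ref{key} and \ref{rules}(c), $\E\otimes\FF$ is a direct summand of
\[
\Gamma_Wg^!g_+\E\otimes\Gamma_Wg^!g_+\FF\cong\Gamma_Wg^!(g_+\E\otimes g_+\FF)[d_P-d].
\]
By \ref{key} and \ref{liftable}, $g_+\E\otimes g_+\FF$ lies in $\Is(A\setminus\Delta,\Delta)$. By \eqref{pulleq}, the
complex displayed lies in $\Is(W,T)$, and this category is thick.
\end{proof}

\section{Stability under tensor products}

\subsection{Devissability as a generic condition}

\begin{lemm}\label{strat}
\begin{enumerate}
\item Let $Z\subset P$ be irreducible and closed. Every dense open of $Z$ contains a nonempty smooth open of the
form $Z\setminus T$, with $T$ a divisor of $P$.
\item Suppose given, for each irreducible closed $Z\subset P$, a divisor $T_Z\not\supset Z$. Then $P$ has a
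stratification whose strata are nonempty, smooth and of the form $Z\setminus T$, with $T$ a divisor containing $T_Z$.
\end{enumerate}
\end{lemm}

\begin{proof}
1) Choose a connected affine open $U\subset P$ such that $U\cap Z$ is nonempty, smooth and contained in the
given open. As $P$ is smooth and separated, the complement of $U$ in its connected component is a divisor.

2) We stratify every closed $C\subset P$ by noetherian induction. Let $Z$ be an irreducible component of $C$.
By 1) there is $T\supset T_Z$ such that $Z\setminus T$ is nonempty, smooth and disjoint from the other
components. It is open in $C$. Take it as the first stratum, and continue with its complement.
\end{proof}

Let $\E\in\LD(\PP)$, and let $Z\subset P$ be irreducible and closed. We say that a divisor $T$ is
\emph{adapted to $(\E,Z)$} if $W=Z\setminus T$ is nonempty and smooth and $\Gamma_W\E\in\Is(W,T)$. By
\eqref{pulleq}, every larger divisor not containing $Z$ is then adapted too.

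\begin{lemm}\label{generic}
A complex $\E$ is devissable if and only if, for every irreducible closed $Z\subset P$, some divisor is
adapted to $(\E,Z)$.
\end{lemm}

\begin{proof}
The condition is sufficient by part 2 of \ref{strat}. Conversely, let $\E$ be devissable, and let $Y_i$ be the
stratum containing the generic point of $Z$. By part 1 of \ref{strat}, there is $T\supset T_i$ such that
$Z\setminus T$ is nonempty, smooth and contained in $Y_i$. It is adapted by \eqref{pulleq}.
\end{proof}

\subsection{Stability of devissability, overcoherence and overholonomicity}

In this subsection $(\PP,D,X,Y)$ and $(\PP',D',X',Y')$ are arbitrary frames. Their product is
$(\PP'',D'',X'',Y'')$, where $\PP''=\PP\times\PP'$, $D''=(D\times P')\cup(P\times D')$ and $X''=X\times X'$.

\begin{theo}\label{main}
The internal and external tensor products induce functors
\begin{align*}
\otimes&\colon\Dev(\PP,D,X)\times\Dev(\PP,D,X)\to\Dev(\PP,D,X),\\
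\boxtimes&\colon\Dev(\PP,D,X)\times\Dev(\PP',D',X')\to\Dev(\PP'',D'',X'').
\end{align*}
\end{theo}

\begin{proof}
The conditions on supports follow from \ref{rules}(b) and (c), so only devissability is in question.

Let $\E,\FF\in\LD(\PP)$ be devissable, and let $Z\subset P$ be irreducible and closed. By \ref{generic}, some
divisor $T_0$ is adapted to both $(\E,Z)$ and $(\FF,Z)$. Choose Noether frames as in \ref{noether}. Over
$\PP_\alpha$, the complexes $\Gamma_{W_\alpha}\E$ and $\Gamma_{W_\alpha}\FF$ lie in $\Is(W_\alpha,T_\alpha)$ by
\eqref{pulleq}. By \ref{tensN}, so does their tensor product $\Gamma_{W_\alpha}(\E\otimes\FF)$.

Let $T$ be the union of the closures of the $T_\alpha$ in $P$, and let $W=Z\setminus T$. Then $W$ contains the
generic point of $Z$, and $W\cap P_\alpha\subset W_\alpha$. By \eqref{pulleq}, the condition
$\Gamma_W(\E\otimes\FF)\in\Is(W,T)$ holds over each $\PP_\alpha$. It holds over $\PP\setminus Z$, where the complex
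is zero. As it is local, $T$ is adapted to $(\E\otimes\FF,Z)$. By \ref{generic}, $\E\otimes\FF$ is devissable.

Finally, if $\E$ is devissable along strata $Y_i$, then $p_1^*\E$ is devissable along the strata $Y_i\times P'$, by
\eqref{pulleq}. The same applies to $p_2^*\E'$. So the case of $\boxtimes$ follows from that of $\otimes$.
\end{proof}

\begin{lemm}\label{frob}
For an $F$-complex $\E\in\LD(\PP)$ with $\E\cong(\hdag D)\E$, the following are equivalent:
\textup{(i)} $\E$ is devissable;
\textup{(ii)} $\E$ is $D$-coherent and $\varinjlim\E$ is overholonomic over $\D^\dagger_{\PP,\Q}$;
\textup{(iii)} $\E$ is $D$-overcoherent.
\end{lemm}

\begin{proof}
Assume (i). Each $\Gamma_{Y_i}\E$ is a $T_i$-overcoherent $F$-complex. By \ref{quoted}(b) and (c), it is
$\emptyset$-coherent with overholonomic limit. The triangles of \ref{rules}(a) give the same for $\E$, and then
$\E\cong(\hdag D)\E$ is $D$-coherent. This proves (ii). Under (ii), $\E$ is $\emptyset$-coherent by
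\ref{quoted}(c) and has overcoherent limit, so \ref{overcoh}(a) gives (iii). Lastly, (iii) implies (i) by \ref{quoted}(a).
\end{proof}

Recall that $F\text{-}D^{\mathrm b}_{\mathrm{surhol}}(\PP,D,X/K)$ consists of the coherent $F$-complexes of
$\D^\dagger_\PP(\hdag D)_\Q$-modules which are supported in $X$ and overholonomic over $\D^\dagger_{\PP,\Q}$.
Their tensor products are defined as the limits of those of the corresponding inductive systems.

\begin{theo}\label{mainF}
The $D$-overcoherent $F$-complexes of $\LD(\PP)$ are stable under $\otimes$, and so is the category
$F\text{-}D^{\mathrm b}_{\mathrm{surhol}}(\PP,D,X/K)$. The external product induces a functor
\[
F\text{-}D^{\mathrm b}_{\mathrm{surhol}}(\PP,D,X/K)\times F\text{-}D^{\mathrm b}_{\mathrm{surhol}}(\PP',D',X'/K)
\to F\text{-}D^{\mathrm b}_{\mathrm{surhol}}(\PP'',D'',X''/K).
\]
\end{theo}

\begin{proof}
Both products commute with $F^*$, so they take $F$-complexes to $F$-complexes. Apply \ref{main} and \ref{frob}.
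\end{proof}

\begin{rema}
The variants \cite[4.2.3, 4.2.6, 4.2.7]{Car} follow formally.

1) Without Frobenius, $\boxtimes$ preserves the complexes which are both coherent and devissable. Indeed, a
$D$-coherent complex is perfect \cite{NH07}, so it lies locally in the thick subcategory generated by
$(\hdag D)\Dbul_\PP$. Moreover $(\hdag D)\Dbul_\PP\boxtimes(\hdag D')\Dbul_{\PP'}\cong(\hdag D'')\Dbul_{\PP''}$.
Thus $\boxtimes$ preserves coherence.

2) Overholonomic $F$-complexes on a pair $(Y,X)$ are defined by comparing frames through equivalences of the
form $\Gamma_Yf^!$. By \ref{rules}(b) and (c), these commute with $\otimes[-d_P]$ and with $\boxtimes$, so both products
are defined on pairs. When $\PP$ is projective, holonomic and overholonomic $F$-complexes coincide
\cite{Car11b}. This gives the statement for holonomic $F$-complexes on quasi-projective varieties.
\end{rema}

\section{Complement: commutation of $\spe_+$ with tensor products}

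\subsection{Recollections on $\spe_+$}

\begin{vide}\label{spplus}
Let $(\PP,T,X,Y)$ be a frame with $Y$ smooth. Caro constructs an equivalence
$\spe_+\colon\Isoc^\dagger(Y,X/K)\to\Isoc^{\dagger\dagger}(\PP,T,X/K)$, equal to $\spe_*$ when $X=P$
\cite[4.2.2]{Car11a}. Put $S_Y(E)=\spe_+(E)[d_{Y/P}]\in\LD(\PP)$. If $f$ is as in \ref{pull} and induces a morphism
of pairs $\theta\colon(Y',X')\to(Y,X)$, there is a functorial isomorphism \cite[4.2.4]{Car11a}
\begin{equation}\label{sppull}
\Gamma_{Y'}f^*S_Y(E)\cong S_{Y'}(\theta^*E).
\end{equation}
Outside the divisors, the functor and this isomorphism are those of \cite{Car09a}, which are defined on
charts. Namely, for a chart $u$ there is an identification of $u^*S_Y(E)$ with $E_u:=\spe_*u_K^*E$, functorial
and compatible with Frobenius. In the notation of \ref{pull}, the isomorphism \eqref{sppull} becomes on a chart
$u'$ the transitivity isomorphism $b^*E_u\cong(\theta^*E)_{u'}$.
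\end{vide}

\begin{vide}\label{ked}
If $W$ is a dense open of $Y$, the restriction functor $\Isoc^\dagger(Y,X/K)\to\Isoc^\dagger(W,X/K)$ is fully
faithful \cite[5.2.1]{Ked07}.
\end{vide}

\subsection{The commutation isomorphism}

Let $E,E'\in\Isoc^\dagger(Y,X/K)$, and put $\M=S_Y(E)\otimes S_Y(E')$ and $\NN=S_Y(E\otimes E')$. For each chart $u$,
both $u^*\M$ and $u^*\NN$ are identified with $E_u\otimes_{\OO_{\Y,\Q}}E'_u$, by \ref{rules}(c) and \ref{liftable}.
We call an isomorphism $\M\to\NN$ \emph{normalised} if it induces the identity on every chart.

\begin{theo}\label{monoidal}
There is a unique normalised isomorphism $S_Y(E)\otimes S_Y(E')\cong S_Y(E\otimes E')$. It is functorial and
compatible with Frobenius. In other words,
\[
\spe_+(E\otimes E')\cong\spe_+(E)\otimes\spe_+(E')[d_{Y/P}].
\]
\end{theo}

\begin{proof}
By \ref{coh} and \ref{BK}, a morphism between objects of the essential image of $S_Y$ is determined by its effect
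on charts. So uniqueness, functoriality and compatibility with Frobenius follow from existence. By
\ref{rules}(a) and (c), we may treat the components of $Y$ separately, and assume that $X$ is irreducible
and $Y$ is nonempty.

\emph{Step 1: Noether frames.} Suppose that the frame is a Noether frame, and let $\theta$ be the morphism
of pairs induced by $g$. By \ref{key} and \ref{spstar}, $g_+\spe_+E\cong\spe_*G$ for some isocrystal $G$, and
$\spe_+E$ is a direct summand of $\Gamma_Yg^!\spe_*G\cong\spe_+\theta^*G$. So $E$ is a direct summand of $\theta^*G$.
Likewise $E'$ is a direct summand of some $\theta^*G'$. Applying $\Gamma_Yg^*$ to the isomorphism of
\ref{liftable} gives an isomorphism for the pair $(\theta^*G,\theta^*G')$, which is normalised by the
description of \eqref{sppull} on charts. It commutes with the projectors onto $E$ and $E'$, as one checks on charts.
It therefore restricts to a normalised isomorphism for $(E,E')$.

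\emph{Step 2: in general, $\M$ is in the essential image of $S_Y$.} Let $Z\subset P$ be irreducible and closed. We claim
that $\Gamma_{Z\setminus T_Z}\M$ is $T$-overcoherent for some divisor $T_Z\not\supset Z$. If the generic point
of $Z$ is not in $Y$, we choose $Z\setminus T_Z$ disjoint from $Y$, and the complex is zero. Otherwise, we apply
\ref{noether} with $T_0=T$. Over $\PP_\alpha$, Step 1 and \eqref{sppull} give
$\Gamma_{W_\alpha}\M\cong\Gamma_{W_\alpha}\NN$, which is $T$-overcoherent because $\NN$ is. The union of the closures
of the $T_\alpha$ is then a suitable $T_Z$.

By \ref{strat} and \ref{rules}(a), the claim shows that $\M$ is $T$-overcoherent. Its description on charts shows
that it lies in $\Is(Y,T)$, and that it is concentrated in degree $d_P-d_Y$ outside $T$, hence everywhere. So
$\M\cong S_Y(H)$ for some isocrystal $H$.

\emph{Step 3: conclusion.} We now seek a morphism of sheaves, and it is unique, so we may work locally on
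$\PP$. By \ref{noether} we may assume that there is a Noether frame $(\PP,T',X,W)$ with $T'\supset T$ and
$W\ne\emptyset$. Step 1 gives an isomorphism between the restrictions of $H$ and $E\otimes E'$ to $(W,X)$. By
\ref{ked}, it extends to $(Y,X)$. On any chart, the resulting isomorphism $\M\to\NN$ induces an endomorphism of
a locally projective module which is the identity on a dense open. Hence it is normalised.
\end{proof}

\begin{coro}
Let $(\PP',T',X',Y')$ be a second frame with $Y'$ smooth. Let $E\in\Isoc^\dagger(Y,X/K)$ and $E'\in\Isoc^\dagger(Y',X'/K)$.
\begin{enumerate}
\item If $\PP'=\PP$ and $Y\cap Y'$ is smooth, then
$S_Y(E)\otimes S_{Y'}(E')\cong S_{Y\cap Y'}(E|_{Y\cap Y'}\otimes E'|_{Y\cap Y'})$.
\item In general, $\spe_+(E)\boxtimes\spe_+(E')\cong\spe_+(E\boxtimes E')$.
\end{enumerate}
\end{coro}

\begin{proof}
By \ref{rules}(c), the left-hand side of 1) is unchanged if we apply $\Gamma_{Y\cap Y'}$ to both factors. Now use
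\eqref{sppull} and \ref{monoidal} for the frame $(\PP,T\cup T',X\cap X',Y\cap Y')$. For 2), apply 1) to the inverse
images of $E$ and $E'$ on $Y\times P'$ and $P\times Y'$; the shifts cancel.
\end{proof}

\begin{thebibliography}{Car11b}

\bibitem[Abe14]{Abe14} T.~Abe, \emph{Explicit calculation of Frobenius isomorphisms and Poincar\'e duality in
the theory of arithmetic $\D$-modules}, Rend. Semin. Mat. Univ. Padova \textbf{131} (2014).

\bibitem[Ber96]{Ber96} P.~Berthelot, \emph{$\D$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau
fini}, Ann. Sci. \'Ecole Norm. Sup. \textbf{29} (1996).

\bibitem[Ber02]{Ber02} P.~Berthelot, \emph{Introduction \`a la th\'eorie arithm\'etique des $\D$-modules},
Ast\'erisque \textbf{279} (2002).

\bibitem[Car]{Car} D.~Caro, \emph{Stabilit\'e par produit tensoriel de la surholonomie}, arXiv:math/0605125.
The numbering is that of the version in four sections bearing this title.

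\bibitem[Car04]{Car04} D.~Caro, \emph{$\D$-modules arithm\'etiques surcoh\'erents. Application aux fonctions $L$},
Ann. Inst. Fourier \textbf{54} (2004).

\bibitem[Car06a]{Car06a} D.~Caro, \emph{D\'evissages des $F$-complexes de $\D$-modules arithm\'etiques en
$F$-isocristaux surconvergents}, Invent. Math. \textbf{166} (2006).

\bibitem[Car06b]{Car06b} D.~Caro, \emph{Fonctions $L$ associ\'ees aux $\D$-modules arithm\'etiques. Cas des
courbes}, Compos. Math. \textbf{142} (2006).

\bibitem[Car07]{Car07} D.~Caro, \emph{$F$-isocristaux surconvergents et surcoh\'erence diff\'erentielle},
Invent. Math. \textbf{170} (2007).

\bibitem[Car09a]{Car09a} D.~Caro, \emph{$\D$-modules arithm\'etiques associ\'es aux isocristaux surconvergents.
Cas lisse}, Bull. Soc. Math. France \textbf{137} (2009).

\bibitem[Car09b]{Car09b} D.~Caro, \emph{$\D$-modules arithm\'etiques surholonomes},
Ann. Sci. \'Ecole Norm. Sup. \textbf{42} (2009).

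\bibitem[Car11a]{Car11a} D.~Caro, \emph{Pleine fid\'elit\'e sans structure de Frobenius et isocristaux
partiellement surconvergents}, Math. Ann. \textbf{349} (2011).

\bibitem[Car11b]{Car11b} D.~Caro, \emph{Stabilit\'e de l'holonomie sur les vari\'et\'es quasi-projectives},
Compos. Math. \textbf{147} (2011).

\bibitem[Car16]{Car16} D.~Caro, \emph{Syst\`emes inductifs coh\'erents de $\D$-modules arithm\'etiques
logarithmiques, stabilit\'e par op\'erations cohomologiques}, Doc. Math. \textbf{21} (2016).

\bibitem[CT12]{CT12} D.~Caro and N.~Tsuzuki, \emph{Overholonomicity of overconvergent $F$-isocrystals over
smooth varieties}, Ann. of Math. \textbf{176} (2012).

\bibitem[HS06]{HS06} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules},
London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem[Ked04]{Ked04} K.~S.~Kedlaya, \emph{Full faithfulness for overconvergent $F$-isocrystals}, in Geometric
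aspects of Dwork theory, de Gruyter, 2004.

\bibitem[Ked05]{Ked05} K.~S.~Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic},
J. Algebraic Geom. \textbf{14} (2005).

\bibitem[Ked07]{Ked07} K.~S.~Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals, I:
Unipotence and logarithmic extensions}, Compos. Math. \textbf{143} (2007).

\bibitem[Liu26]{Liu26} Y.~Liu, \emph{Overholonomicity of overconvergent $F$-isocrystals over Laurent series
fields}, arXiv:2611.08193.

\bibitem[NH07]{NH07} C.~Noot-Huyghe, \emph{Finitude de la dimension homologique d'alg\`ebres d'op\'erateurs
diff\'erentiels faiblement compl\`etes et \`a coefficients surconvergents}, J. Algebra \textbf{307} (2007).

\bibitem[Tsu02]{Tsu02} N.~Tsuzuki, \emph{Morphisms of $F$-isocrystals and the finite monodromy theorem for
unit-root $F$-isocrystals}, Duke Math. J. \textbf{111} (2002).

\end{thebibliography}
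\end{document}
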